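\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Embedding temperature as a sharp lower bound for free fall
into charged and rotating black holes in rainbow spacetime}
\end{center}
\vskip 0.5cm
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}
\vfill

\begin{abstract}
We compare the free-fall temperature defined by a global flat embedding
with the temperature read by a briefly switched detector coupled to a
massless scalar field. On the axis of every non-extremal Kerr--Newman
black hole in rainbow gravity, and hence everywhere outside a
Reissner--Nordstr\"om black hole, we prove that the squared reading of a
radially falling detector strictly exceeds the squared embedding
temperature. The excess does not depend on the speed of the detector and
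is proportional to the square of the rainbow function $g(\omega)$. It has
a simple zero at the event horizon. At infinity it decays as $r^{-6}$ with
charge and as $r^{-8}$ without charge, and we find both coefficients. The
inequality extends to every temperature of the field and to extremal black
holes. The proof uses a variational principle and an exact identity for
the focusing of light rays.
\end{abstract}

\vskip20pt
PACS numbers: 04.70.Dy, 04.20.Jb, 04.62.+v
\vskip15pt
Keywords: Kerr--Newman spacetime, Rainbow gravity, Global flat embedding,
Vacuum polarization
\end{titlepage}

\section{Introduction}

The thermal radiation of a black hole \cite{Hawking} and the thermal
response of an accelerated detector \cite{Unruh} were brought together by
Deser and Levin \cite{DL}. In a global embedding Minkowskian spacetime
(GEMS), a fiducial observer moves on a hyperbola whose Unruh temperature
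is the redshifted Hawking temperature $T_{\rm FID}$. Brynjolfsson and
Thorlacius \cite{BT} applied the Unruh formula to a freely falling
observer at rest (FFAR), and found a temperature $T_{\rm FFAR}$ that stays
finite at the horizon. Their prescription has since been applied to many
static black holes \cite{KCP,HKP}. For rotating black holes there are
embeddings of the $(t,r)$ sector \cite{BM} and, recently, of the
four-dimensional geometry \cite{MS}. However, a detector couples to a
field in the curved spacetime rather than in the flat one, and there are
embeddings for which the correspondence fails \cite{Paston}.

In rainbow gravity \cite{MagSm} the metric depends on the energy $\omega$
of a probe through two positive functions $f(\omega)$ and $g(\omega)$. Kim
and Park \cite{KP} embedded the rainbow Schwarzschild black hole and
obtained
\be\label{KPres}
T^\omega_{\rm FFAR}=g(\omega)\,T_H\sqrt{1+x+x^2+x^3},\qquad x=2M/r .
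\ee
Evidence that such a formula describes a measurement comes from two
directions. Shallue and Carroll \cite{SC} computed the response of a
detector falling into a Schwarzschild black hole numerically, and found an
effective temperature close to $T_{\rm FFAR}$. Moreover, in that case
$T^2_{\rm FFAR}/12$ is the Page--Whiting approximation \cite{Page,CH} to
the vacuum polarization $\langle\phi^2\rangle$. This approximation has
been extended to other metrics \cite{FZ} and tested numerically
\cite{CH,Anderson}. Exact values of $\langle\phi^2\rangle$ are known on
static horizons and at the pole of rotating ones
\cite{Candelas,Frolov,CGSS}, and throughout the subtracted geometries
\cite{CS}. Its positivity has been proved for certain ultra-static
spacetimes \cite{Sanders}. Outside a charged or rotating black hole we
know of no proof fixing the sign or the order of magnitude of the error in
$T_{\rm FFAR}$.

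In this paper we determine both on the axis of the Kerr--Newman black hole
with mass $M$, rotation parameter $a$ and charge $Q$, for all
$a^2+Q^2<M^2$. When $a=0$ every radial line is an axis. Let
$T^\omega_{\rm fall}$ be the reading of a briefly switched detector in
free fall along the axis, with the field at the Hawking temperature. We
prove that
\be\label{main}
(T^\omega_{\rm fall})^2=(T^\omega_{\rm FFAR})^2+g^2(\omega)X(r),\qquad
X(r)>0\quad\mbox{for all } r>r_+ .
\ee
The bound is sharp at both ends. At the event horizon $X(r_+)=0$ and
$X'(r_+)>0$, while as $r\to\infty$
\be\label{far}
X\sim\frac{3\zeta(3)}{10\pi^2}\frac{Q^2}{\kappa^2r^6}\quad(Q\neq0),\qquad
X\sim\frac{27\zeta(5)}{56\pi^2}\frac{M^2}{\kappa^4r^8}\quad(Q=0),
\ee
where $\kappa$ is the surface gravity. Of these statements, $X(r_+)=0$ is
equivalent to the known horizon values \cite{Candelas,Frolov}.

In section 2 we recall the GEMS temperatures. In section 3 we define the
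detector temperature and reduce its estimation to a problem about light
rays, which we solve in section 4. In section 5 we derive
Eqs.~(\ref{main}) and (\ref{far}). Section 6 contains the conclusions.

\section{GEMS of the Kerr--Newman axis}

We use the notation
\be
A=r^2+a^2,\quad \Sigma=r^2+a^2\cos^2\theta,\quad
\Delta=(r-M)^2-c^2,\quad h=\frac{\Delta}{A},\quad V=\frac{\Delta}{A^2},
\ee
with $c=\sqrt{M^2-a^2-Q^2}$. The horizon lies at $r_+=M+c$, and
$\kappa=2\pi T_H=h'(r_+)/2=c/A_+$, where $A_+=A(r_+)$. The rainbow
substitution $dt\to dt/f$, $dx^i\to dx^i/g$ gives
\be\label{metric}
(ds^\omega)^2=\frac1{g^2}\Big[-\frac{\Delta}{\Sigma}
(d\bar t-a\sin^2\theta\,d\varphi)^2
+\frac{\sin^2\theta}{\Sigma}(A\,d\varphi-a\,d\bar t)^2
+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)\Big],
\ee
where $\bar t=gt/f$. As in Ref.~\cite{KP}, $\omega$ is a fixed parameter.

The axis is totally geodesic and has the metric
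$g^{-2}(-h\,d\bar t^{\,2}+dr^2/h)$, which for $f=g=1$ is the reduced
metric of Ref.~\cite{BM}. It is embedded in a flat space of signature
$(-++-)$ by
\be
z^0=\frac{\sqrt h}{g\kappa}\sinh\kappa\bar t,\quad
z^1=\frac{\sqrt h}{g\kappa}\cosh\kappa\bar t,\quad
z^{2,3}=\frac1{2g}\int dr\Big(\frac{4\kappa^2-h'^2}{4\kappa^2h}\pm1\Big),
\ee
and the integrands are regular at $r_+$. A fiducial observer has the
acceleration $g\kappa/\sqrt h$ in the flat space. Its tangential part is
the proper acceleration $g\,\mathfrak a_F$, with
$\mathfrak a_F=h'/(2\sqrt h)$. Its normal part is the acceleration of the
FFAR observer \cite{BT}. Hence $T^\omega_{\rm FID}=gT_{\rm FID}$ and
$T^\omega_{\rm FFAR}=gT_{\rm FFAR}$, where
\be\label{gems}
T^2_{\rm FID}=\frac{T^2}{h},\qquad
T^2_{\rm FFAR}=\frac{T^2}{h}-\frac{\mathfrak a_F^2}{4\pi^2}
\ee
with $T=T_H$. For $a=0$ these are the temperatures obtained from the full
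embeddings \cite{BT}, and for $a=Q=0$ one recovers Eq.~(\ref{KPres}). When
the field has another temperature $T\ge0$, or when $c=0$, we take
Eq.~(\ref{gems}) as a definition.

\section{Detector temperature in rainbow spacetime}

In this section and the next we allow $a^2+Q^2\le M^2$ and any $T\geq0$.

\subsection{Falling and fiducial detectors}

Consider a detector with energy gap $E$, coupled to a massless scalar
field through a switching function $\chi(\tau/\sigma)$, where $\chi\geq0$
is smooth with compact support. Suppose that the two-point function along
its worldline is
\be\label{Wreg}
W(\tau,\tau')=-\frac{1}{4\pi^2(\tau-\tau'-i0)^2}+W_{\rm reg}(\tau,\tau'),
\ee
with $W_{\rm reg}$ continuous. As $\sigma\to0$, the response
$\iint\chi(\tau/\sigma)\chi(\tau'/\sigma)e^{-iE(\tau-\tau')}W\,d\tau d\tau'$
differs from the inertial response in the Minkowski vacuum by
$\sigma^2(\int\chi)^2\,W_{\rm reg}(0,0)+o(\sigma^2)$. For an inertial
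detector in a heat bath in flat spacetime, $W_{\rm reg}(0,0)=T^2/12$. A
detector calibrated in this way therefore reads
\be\label{Tdet}
T^2_{\rm det}=12\,W_{\rm reg}(0,0),
\ee
whatever its gap and switching profile. This is the worldline version of
the scalar thermometer of Ref.~\cite{thermo}. A negative value means that
the detector is excited less than in the vacuum. We write $T_{\rm fall}$
for a detector falling freely along the axis and $T_{\rm stat}$ for one
held at fixed $r$ on the axis.

The constant factor in Eq.~(\ref{metric}) multiplies $W$ by $g^2$ and
proper time by $1/g$. Thus $(T^\omega_{\rm det})^2=g^2T^2_{\rm det}$, and
we may set $f=g=1$ in what follows.

A rotating black hole has no global Hartle--Hawking state \cite{KW}.
However, only axisymmetric modes are non-zero on the axis. The standard
substitutes for that state agree on these modes and populate them
thermally at $T_H$ \cite{OW}. Our only assumption on the state is that the
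axisymmetric modes are thermal at temperature $T$. They obey
$\partial_t^2\phi+L\phi=0$, with
\be\label{L}
L=-\frac1{N^2}\big(\partial_r\Delta\,\partial_r+\nabla^2_{S^2}\big),\qquad
N^2=\frac{A^2}{\Delta}-a^2\sin^2\theta>0 .
\ee
On $(r_+,\infty)\times S^2$ we introduce a complete metric and a measure,
\be\label{opt}
ds^2=N^2\Big(\frac{dr^2}{\Delta}+d\Omega^2\Big),\qquad
d\mu=N^2\,dr\,d\Omega .
\ee
Then $L$ is the essentially self-adjoint operator with quadratic form
$\int|\nabla\phi|^2d\mu$. Between points of the axis, $W$ is the kernel of
\be\label{Wop}
\frac1{2\sqrt L}\Big[\coth\frac{\sqrt L}{2T}\,\cos(t\sqrt L)
-i\sin(t\sqrt L)\Big].
\ee
There is no infrared divergence, because $L$ has the positive Green
function given in Eq.~(\ref{copson}) below.

The kernel (\ref{Wop}) is also the thermal two-point function of the
static, globally hyperbolic spacetime
\be\label{aux}
d\tilde s^2=-\frac{\Delta}{\tilde A}dt^2
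+\tilde A\Big(\frac{dr^2}{\Delta}+d\Omega^2\Big),\qquad
\tilde A=\sqrt{A^2-a^2\Delta\sin^2\theta},
\ee
which has the same axis metric as the black hole. On the axis its Ricci
tensor is
\be\label{ricci}
\tilde R^\mu{}_\nu=\Big[\frac{(Ah')'}{2A}+\frac{a^2h}{A^2}\Big]
\,{\rm diag}(-1,-1,1,1),
\ee
as one finds from $(Ah)''=2$ and
$\nabla^2_{S^2}\ln\tilde A|_{\theta=0}=-2a^2h/A$.

Quasi-free ground and thermal states on a stationary globally hyperbolic
spacetime are Hadamard \cite{SV}. Hence
$W=u/(4\pi^2\Gamma)+v\ln\Gamma+W_0$, where $\Gamma$ is the squared
geodesic interval of (\ref{aux}), $u^2$ is the van Vleck determinant and
$W_0$ is regular. On the axis $v(x,x)\propto\tilde R=0$. Along a worldline
in the axis with proper acceleration $\mathfrak a$,
\[
u=1+\tfrac1{12}\tilde R_{\mu\nu}\dot x^\mu\dot x^\nu(\tau-\tau')^2+\cdots,
\qquad
\Gamma=-(\tau-\tau')^2\big[1+\tfrac1{12}\mathfrak a^2(\tau-\tau')^2
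+\cdots\big].
\]
Therefore Eq.~(\ref{Wreg}) holds, and
\be\label{had}
T^2_{\rm det}=12W_0(x,x)
+\frac{\mathfrak a^2-\tilde R_{\mu\nu}\dot x^\mu\dot x^\nu}{4\pi^2}.
\ee
By Eq.~(\ref{ricci}) the Ricci term is independent of the speed. So
$T_{\rm fall}$ depends only on $r$, and comparison with Eq.~(\ref{gems})
shows that the two GEMS temperatures have a common error,
\be\label{Xdef}
X\equiv T^2_{\rm fall}-T^2_{\rm FFAR}=T^2_{\rm stat}-T^2_{\rm FID}.
\ee

\subsection{Variational principle}

Fix a point $y=(r_0,\theta=0)$, and write $A_0,h_0,V_0$ for the values
there. Let $G_k$ be the Green function of $L+k^2$ with pole $y$. The
static one has the Copson--Linet form \cite{Copson,Frolov}
\be\label{copson}
G_0=\frac1{4\pi R},\qquad
R^2=(r-r_0)^2+2B(1-\cos\theta)+c^2(1-\cos\theta)^2,
\ee
where $B=(r-M)(r_0-M)-c^2>0$. Indeed, on axisymmetric functions
$L\phi=0$ is the flat Laplace equation with cylindrical coordinates
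$\sqrt\Delta\sin\theta$ and $(r-M)\cos\theta$, and $R$ is the Euclidean
distance from $y$. This is the minimal Green function, since no Legendre
mode is both bounded at $r_+$ and decaying at infinity.

For $k>0$ the difference $\Xi=G_0-G_k$ satisfies $L\Xi=k^2G_k=O(1/s)$,
where $s$ is the distance from $y$ in the metric (\ref{opt}). It is
therefore continuous at $y$, with $\nabla\Xi=O(|\ln s|)$. We define
\be\label{Ddef}
D(k)=k-4\pi h_0\,\Xi(y).
\ee
This vanishes in flat space, and in section 5 we show that $X$ is a sum of
its values with positive weights.

To estimate $D$, put $\psi_k=G_k/G_0=1-4\pi R\,\Xi$ and
\be
\mathcal B(\psi,\psi')=\int G_0^2\,
(\nabla\psi\cdot\nabla\psi'+k^2\psi\psi')\,d\mu .
\ee
Away from $y$, the vector field
$G_0^2\nabla\psi_k=\Xi\nabla G_0-G_0\nabla\Xi$ has divergence
$k^2G_0^2\psi_k$ with respect to $d\mu$. Its flux out of a small sphere
around $y$ tends to $-\Xi(y)$. Hence
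\be\label{weak}
\mathcal B(\psi_k,\psi)=\Xi(y)\,\psi(y)
\ee
for every Lipschitz $\psi$ of compact support. By completeness there are
cutoffs $\eta_j\uparrow1$ with $\eta_j(y)=1$ and
$|\nabla\eta_j|\le1/j$. Since $G_k\in L^2(d\mu)$,
\[
\mathcal B(\eta_j\psi_k,\eta_j\psi_k)
=\mathcal B(\psi_k,\eta_j^2\psi_k)+\int G_k^2|\nabla\eta_j|^2d\mu
\;\longrightarrow\;\Xi(y).
\]
Thus $\mathcal B(\psi_k,\psi_k)$ is finite. The same cutoffs extend
Eq.~(\ref{weak}) to all locally Lipschitz $\psi$ with
$\mathcal B(\psi,\psi)<\infty$. The Cauchy--Schwarz inequality now gives
the Dirichlet principle
\be\label{dir}
\Xi(y)=\min_{\psi(y)=1}\mathcal B(\psi,\psi).
\ee

Next we use geodesic polar coordinates about $y$. Let $\alpha$ be the
angle between a geodesic and the outward direction at $y$, and let
$\langle\cdot\rangle$ denote the average over the initial directions
$\Omega_y$. We define a density $m(s,\alpha)$ by
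\be\label{mdef}
G_0^2\,d\mu=\frac{m}{16\pi^2h_0}\,ds\,d\Omega_y ,
\ee
and put $m=0$ beyond the cut point. The trial function $\psi=e^{-ks}$
gives
\be\label{lower}
D(k)\ge2k^2\Big\langle\int_0^\infty e^{-2ks}(1-m)\,ds\Big\rangle .
\ee

For a bound in the other direction, let $\ell$ be less than the
injectivity radius at $y$. Suppose that $1/m-1\le C(\alpha)s^p$ for
$s\le\ell$, with $C\geq0$ and $p=4$ or $6$. Put
$\xi(s)=\sinh k(\ell-s)/\sinh k\ell$. Along each geodesic,
\[
m(\psi_k'^2+k^2\psi_k^2)+\frac{\xi'^2+k^2\xi^2}{m}\ge-2k(\xi\psi_k)' ,
\]
and the integral of the right side over $(0,\ell)$ is $2k$. Also
\[
\int_0^\ell(\xi'^2+k^2\xi^2)ds=k\coth k\ell,\qquad
\int_0^\ell s^p(\xi'^2+k^2\xi^2)ds\le
\frac{k\,p!}{(2k)^p}\,\frac{\sinh2k\ell-2k\ell}{\cosh2k\ell-1},
\]
where the last fraction is at most one. We drop the angular derivatives
and the region $s>\ell$ from $\mathcal B(\psi_k,\psi_k)$ and obtain
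\be\label{upper}
D(k)\le\frac{2k}{e^{2k\ell}-1}+\frac{k\,p!}{(2k)^p}\langle C\rangle .
\ee

\section{Light rays from the Kerr--Newman axis}

We now prove that $m<1$, and find how $m$ behaves on short rays.

\subsection{An identity for the density}

The geodesics of (\ref{opt}) through $y$ lie in meridian planes. Their
$(r,\theta)$ motion is that of the light rays with zero axial angular
momentum \cite{Carter}. Separation of variables gives
\be\label{rays}
\dot r^2=F(r)\equiv qA^2-\Delta,\qquad
\dot\theta^2=1-\epsilon\sin^2\theta,\qquad \dot s=\sqrt q\,N^2 .
\ee
Here a dot denotes $d/d\lambda$, with $\lambda=0$ at $y$, and
\be
q=V_0/\sin^2\alpha,\qquad \epsilon=qa^2,\qquad
\dot r_0=\sqrt q\,A_0\cos\alpha .
\ee
We omit $\alpha=0,\pi/2,\pi$ and the finitely many $q$ for which $F$ has a
multiple zero, since these directions have measure zero. By axial
symmetry, a ray stops minimizing distance no later than its next meeting
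with the axis. So we need only consider $0<\theta<\pi$, where we shall see
that $\dot\theta>0$.

Let $J=2\dot r_0\,\partial r/\partial q|_\theta$. It starts as
$A_0^2\lambda$ and stays positive before the cut point, because there is
no conjugate point. From $|dq|=2q|\cot\alpha|\,d\alpha$ and
Eq.~(\ref{rays}) we get
$d\mu=h_0^{-1}qJ\dot\theta\sin\theta\,ds\,d\Omega_y$, so that
\be\label{mJ}
m=\frac{qJ\dot\theta\sin\theta}{R^2}.
\ee

The radial and angular motions can be compared through the functions
\be\label{Uw}
U=\frac{qAA_0-B+\dot r\dot r_0}{(r-r_0)^2},\qquad
w=\frac1{1-\cos\theta},\qquad \delta=w-U .
\ee
We use a formula of Weierstrass \cite{WW}. If $\dot r^2=F(r)$ with $F$ a
quartic with simple zeros, and $\wp$ is built from the invariants
$g_2,g_3$ of $F$, then $r$ is a rational function of
$\wp(\lambda),\wp'(\lambda)$, and
\[
\wp(\lambda)=\frac{\dot r\dot r_0+F(r_0)}{2(r-r_0)^2}
+\frac{F'(r_0)}{4(r-r_0)}+\frac{F''(r_0)}{24}.
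\]
For our $F$ this says that $U=2\wp(\lambda)+(1+4\epsilon)/6$. In
particular $U$ depends only on $\lambda$ and $q$. If $\hat g_2,\hat g_3$
are the invariants for $M=Q=0$, then
\be\label{inv}
\hat g_2-g_2=qQ^2,\qquad
\hat g_3-g_3=\tfrac14qM^2+\tfrac16qQ^2(2\epsilon-1).
\ee
The differential equation for $\wp$ and the angular equation in
(\ref{rays}) become
\be\label{cubic}
\dot U^2=H(U),\qquad \dot w^2=P(w),
\ee
where
\begin{align}
P_0(z)&=z^2(2z-1), & P(z)&=P_0(z)-\epsilon(2z-1)^2,\nonumber\\
b(z)&=M^2+Q^2(2z-1), & H(z)&=P(z)+q\,b(z).
\end{align}
Thus $w=2\wp(\lambda;\hat g_2,\hat g_3)+(1+4\epsilon)/6$, which is the
value of $U$ in flat space. The Laurent series of $\wp$ gives
\be\label{start}
\delta=\tfrac1{10}qQ^2\lambda^2+O(\lambda^4)\quad(Q\ne0),\qquad
\delta=\tfrac1{56}qM^2\lambda^4+O(\lambda^6)\quad(Q=0).
\ee

Now introduce
\begin{align}
S(z)&=AA_0\Big[2z-1+(r+r_0)\frac{h-h_0}{r-r_0}\Big],\nonumber\\
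\Phi(z)&=(r-r_0)^2z^2+2Bz+c^2-qS(z).
\end{align}
The relations $B^2-\Delta(r)\Delta(r_0)=c^2(r-r_0)^2$ and
$2B=\Delta(r)+\Delta(r_0)-(r-r_0)^2$ give
\[
(r-r_0)^2\,\Phi(z)=\big[(r-r_0)^2z-qAA_0+B\big]^2-F(r)F(r_0).
\]
Hence $\Phi(U)=0$ and $\partial_z\Phi(U)=2\dot r\dot r_0$ on a ray.
Differentiating $\Phi(U)=0$ along the ray gives
$\partial_r\Phi=-2\dot r_0\dot U$. Differentiating it with respect to $q$
at fixed $\theta$ then gives
\be\label{Jform}
-qJ\dot U=qS(U)+2\dot r\dot r_0Y,\qquad
Y\equiv q\,\frac{\partial\delta}{\partial q}\Big|_\theta .
\ee
On the other hand, Eq.~(\ref{copson}) states that
$w^2R^2=\Phi(w)+qS(w)$. Expanding about $z=U$,
\be\label{Rform}
w^2R^2=qS(U)+2qAA_0\delta+2\dot r\dot r_0\delta+(r-r_0)^2\delta^2 .
\ee
Finally, Eq.~(\ref{mJ}) reads $w^2R^2m=-qJ\dot w$. Combining the three
relations, we arrive at the exact identity
\be\label{key}
w^2R^2(1-m)=qJ\dot\delta+2qAA_0\delta+2\dot r\dot r_0(\delta-Y)
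+(r-r_0)^2\delta^2 .
\ee

\subsection{Positivity}

Outside the horizon $|\dot r\dot r_0|\le qAA_0$. It is therefore enough to
prove
\be\label{claim}
\delta>0,\qquad\dot\delta>0,\qquad0\le Y\le2\delta
\ee
as long as $0<\theta<\pi$. We use units with $M=1$, so that
$a^2+Q^2\le1\le r_+$.

First, we show that
\be\label{Ubound}
U\ge2q+2\epsilon\ge4\epsilon .
\ee
Suppose that $F$ has a zero in $r>r_+$. Since $F(r_+)>0$ and $F(-r)<F(r)$
for $r>0$, it has four real zeros. Its discriminant is then positive, so
$\wp>0$ on the real axis and $U>(1+4\epsilon)/6$. Furthermore,
$\Delta\le(r-1)^2$ and
$A=(r-1)^2+2(r-1)+1+a^2\ge2(1+\sqrt{1+a^2})(r-1)$. At the zero of $F$ this
gives
\[
q=V\le\frac{1}{4(1+\sqrt{1+a^2})^2}\le\frac1{12+8a^2},
\]
which implies $(1+4\epsilon)/6\ge2q+2\epsilon$.

Suppose instead that $F>0$ in $r>r_+$. Then
$\lambda<\Lambda=\int_{r_+}^\infty dr/\sqrt F$. Taking $r_0\to r_+$ and
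$r\to\infty$ in Eq.~(\ref{Uw}) gives $U(\Lambda)=2qA_+\ge2q+2\epsilon$.
The real period of $\wp$ is a period of the meromorphic function
$r(\lambda)$. If $F$ has a real zero, $r$ traverses $(r_+,\infty)$ at
least twice in one period. If it has none, $r$ traverses $(r_+,\infty)$
and also, more slowly, $(-\infty,-r_+)$. In both cases the period is at
least $2\Lambda$. Since $\wp$ decreases on its first half period,
$U(\lambda)>U(\Lambda)$. This proves Eq.~(\ref{Ubound}).

Second, we show that $\dot\delta>0$. By Eq.~(\ref{start}) this holds
initially. As long as it holds and $\theta<\pi$, we have $\delta>0$ and
$w\ge\max(1/2,4\epsilon)$. Consequently
\be\label{thetadot}
\dot\theta^2=1-\epsilon\,\frac{2w-1}{w^2}\ge\frac12,\qquad
\dot U<\dot w<0,\qquad \Psi\equiv H(U)-P(w)>0 .
\ee
We also have $\delta<1/2$. For at $\delta=1/2$ one would find
\[
\Psi=qc^2+U\big(2qQ^2+4\epsilon-3U-\tfrac12\big),
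\]
which is negative by Eq.~(\ref{Ubound}). Now Eq.~(\ref{cubic}) gives
\be
\ddot\delta=\gamma\delta-qQ^2,\qquad
\gamma=3(w+U)-1-4\epsilon\ge\tfrac12+6q .
\ee
Assume that $\dot\delta$ has a first zero. There $\ddot\delta\le0$, which
is impossible if $Q=0$. If $Q\ne0$, we use $\Psi=0$, that is,
$q\,b(U)=P(w)-P(U)$, together with $b(U)\ge a^2+2Q^2U>0$. These give
\begin{align*}
\frac{b(U)\ddot\delta}{\delta}
&\ge a^2\gamma+Q^2\Big[2U\gamma-\frac{P(w)-P(U)}{\delta}\Big]\\
&=a^2(\gamma-4qQ^2)+Q^2\big[6U^2+\delta(1+4\epsilon-2\delta)\big]>0 .
\end{align*}
This is again a contradiction. So $\dot\delta>0$, $\delta>0$ and
Eq.~(\ref{thetadot}) hold throughout.

Third, we bound $Y$. We have
$\lambda=\int_U^\infty dz/\sqrt H=\int_w^\infty dz/\sqrt P$. Apply
$q\partial_q$ at fixed $w$, using $q\partial_qH=H-P_0$ and
$q\partial_qP=P-P_0$. Since $P_0(w)/P(w)=\dot\theta^{-2}$, the result is
\be\label{Yint}
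\frac{2Y}{|\dot U|}
=\int_0^\lambda\Big[\frac{P_0(w)}{P(w)}-\frac{P_0(U)}{H(U)}\Big]d\lambda
=\int_0^\lambda
\frac{\dot\theta^{-2}\Psi+P_0(w)-P_0(U)}{H(U)}\,d\lambda .
\ee
The function $P_0$ is non-positive for $z\le1/2$, and positive and
increasing for $z>1/2$. Hence $Y\ge0$. For the upper bound put
\[
Z=\dot\delta^2+\delta H'(U)-P(w)+P(U).
\]
Since $H'=P'+2qQ^2$, $\delta=O(\lambda^2)$ and $U=O(\lambda^{-2})$, we
have $Z\to0$ as $\lambda\to0$. From $2\ddot\delta=P'(w)-H'(U)$ we find
\[
\dot Z=-\dot U\big[P'(w)-P'(U)-\delta P''(U)\big]=6\delta^2|\dot U| ,
\]
so $Z>0$. Using $2|\dot U|\dot\delta=\dot\delta^2+\Psi$, we also have
\[
2H(U)\frac{d}{d\lambda}\frac{\delta}{|\dot U|}=Z+\Psi+P(w)-P(U).
\]
Together with Eq.~(\ref{Yint}) this gives
\be
\frac{2(2\delta-Y)}{|\dot U|}=\int_0^\lambda
\frac{2Z+(2-\dot\theta^{-2})\Psi+P_1(w)-P_1(U)}{H(U)}\,d\lambda ,
\ee
where $P_1=2P-P_0=(2z-1)[z^2-2\epsilon(2z-1)]$. We have $P_1\le0$ for
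$z\le1/2$, while $P_1\ge0$ and $P_1'\ge2z^2$ for
$z\ge\max(1/2,4\epsilon)$. By Eq.~(\ref{Ubound}), $P_1(w)\ge P_1(U)$. The
term containing $\Psi$ is non-negative by Eq.~(\ref{thetadot}). Thus
$Y\le2\delta$, and Eq.~(\ref{claim}) is proved.

As a result, the identity (\ref{key}) yields, before the cut point,
\be\label{mless}
1-m\ge\frac{(r-r_0)^2\delta^2}{w^2R^2},\qquad m<1 .
\ee

\subsection{Short rays}

We need $m$ in two limits: $s\to0$ at fixed $r_0$, and $r_0\to\infty$ with
$s\le\sqrt{Mr_0}$. In both, $r/r_0\to1$, and Eq.~(\ref{rays}) gives
$\sqrt q\,\lambda\sim V_0s$ and $\lambda\sim\sqrt{V_0}\,s\sin\alpha$. So
$\lambda^2$ and $qM^2\lambda^2$ tend to zero. These statements and the
following ones are uniform in $\alpha$.

The invariants $g_2$ and $g_3$ are polynomials in $q$ of degrees at most
two and three, and
$\lambda^2\wp(\lambda;g_2,g_3)=\wp(1;g_2\lambda^4,g_3\lambda^6)$.
Therefore $\lambda^2U$, $\lambda^2w$ and $\theta/\lambda$ are analytic in
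$(\lambda^2,q\lambda^2)$ near the origin, where they equal $2$, $2$ and
$1$. By Eq.~(\ref{inv}), $\delta/(q\lambda^\nu)$ is analytic in the same
variables, with $\nu=2$ for $Q\ne0$ and $\nu=4$ for $Q=0$. Its value at
the origin is the non-zero coefficient in Eq.~(\ref{start}). It follows
that
\[
Y\sim\delta,\qquad \dot\delta\sim\nu\delta/\lambda,\qquad
U\sim2/\lambda^2,\qquad |\dot U|\sim2U/\lambda .
\]
Since $rh'$ is bounded, $S(U)\sim2AA_0U$. Eq.~(\ref{Uw}) gives
$(r-r_0)^2\le2qAA_0/U$. Then Eqs.~(\ref{Jform}) and (\ref{Rform}) give
$qJ|\dot U|\sim w^2R^2\sim2qAA_0U$, and Eq.~(\ref{key}) becomes
$1-m\sim(\nu+2)\lambda^2\delta/4$. Explicitly,
\be\label{short}
1-m\;\sim\;\frac1m-1\;\sim\;
\begin{cases}
\frac1{10}\,Q^2V_0^3\,s^4\sin^2\alpha, & Q\ne0,\\[4pt]
\frac3{112}\,M^2V_0^4\,s^6\sin^4\alpha, & Q=0 .
\end{cases}
\ee

\section{Free-fall temperature of the Kerr--Newman black hole in rainbow
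spacetime}

We can now evaluate $X$. Eqs.~(\ref{lower}) and (\ref{mless}) give the
sign of $D$, and Eqs.~(\ref{upper}) and (\ref{short}) give its decay:
\be\label{Dpos}
D(k)>0\quad\mbox{for all }k>0,\qquad
D(k)=O(k^{-3})\quad\mbox{as }k\to\infty .
\ee
Let $K(\rho)$ be the heat kernel $e^{-\rho L}(y,y)$, and write
$h_0K=(4\pi\rho)^{-3/2}+K_1$. The short-time expansion gives
$K_1=c_1\rho^{-1/2}+O(\rho^{1/2})$, and $K_1$ is integrable at infinity
because $G_0$ exists. Since
$\Xi(y)=\int_0^\infty K\,(1-e^{-k^2\rho})\,d\rho$, we have
\[
\int_0^\infty K_1e^{-k^2\rho}d\rho-\int_0^\infty K_1\,d\rho
=\frac{D(k)}{4\pi}.
\]
The first integral is $c_1\sqrt\pi/k+O(k^{-3})$ at large $k$. By
Eq.~(\ref{Dpos}), both $c_1$ and the second integral vanish.

For a detector held at $y$, the two-point function at imaginary time
$t=-i\tau$, $0<\tau<1/T$, is
\[
W=\int_0^\infty d\rho\,\frac{K(\rho)}{\sqrt{4\pi\rho}}
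\sum_{j\in\mathbb Z}e^{-(\tau+j/T)^2/4\rho}.
\]
The flat part of $K$ contributes $T^2/(4h_0\sin^2\pi T\tau)$. In the part
containing $K_1$ we let $\tau\to0$ by dominated convergence and apply
Poisson summation. We find
\be
\lim_{\tau\to0}\Big[W-\frac1{4\pi^2h_0\tau^2}\Big]
=\frac{T^2}{12h_0}+\frac{T}{2\pi h_0}\sum_{n=1}^\infty D(2\pi Tn).
\ee
The bracket is holomorphic in $t$, and by Eq.~(\ref{Wreg}) its boundary
value is continuous near $t=0$. So the limit equals $T^2_{\rm stat}/12$.
Eq.~(\ref{Xdef}) now gives
\be\label{Xsum}
X(r_0)=\frac{6T}{\pi h_0}\sum_{n=1}^\infty D(2\pi Tn)>0 .
\ee
At $T=0$ only the term $j=0$ is present, and
$X=3\pi^{-2}h_0^{-1}\int_0^\infty D\,dk>0$. Restoring the factor
$g^2(\omega)$, we have proved Eq.~(\ref{main}) for all $T\ge0$ and all
$a^2+Q^2\le M^2$.

From now on $c>0$ and $T=T_H$, so that $2\pi Tn=n\kappa$. Consider first
$r_0\to\infty$. After rescaling by $r_0$, the metric (\ref{opt}) near $y$
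tends smoothly to the Euclidean one. Hence $\ell=\sqrt{Mr_0}$ is
eventually less than the injectivity radius. We insert Eq.~(\ref{short})
into Eqs.~(\ref{lower}) and (\ref{upper}). The first term of
Eq.~(\ref{upper}), summed over $n$, is exponentially small in $\ell$. The
remaining terms of the two bounds have the same leading behaviour. With
$\langle\sin^2\alpha\rangle=2/3$ and $\langle\sin^4\alpha\rangle=8/15$ we
obtain
\be
\sum_{n\geq1}D(n\kappa)\sim\frac{\zeta(3)\,Q^2V_0^3}{10\,\kappa^3}
\quad(Q\ne0),\qquad
\sum_{n\geq1}D(n\kappa)\sim\frac{9\zeta(5)\,M^2V_0^4}{56\,\kappa^5}
\quad(Q=0).
\ee
Since $V_0\sim r_0^{-2}$ and $h_0\to1$, Eq.~(\ref{far}) follows.

Next consider the horizon, where we follow the method of
Refs.~\cite{Candelas,Frolov}. As $\tilde A=A_+$ at $r_+$ for every
$\theta$, the Euclidean section of (\ref{aux}) with period $1/T_H$ closes
smoothly to $\mathbb R^2\times S^2$. The continuation of $W$ is its Green
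function $G_E$, since the added sphere has codimension two and hence zero
capacity. The axis becomes a plane with squared radial coordinate
$r-r_+$. The Euclidean form of Eq.~(\ref{had}) shows that
$T^2_{\rm fall}/12$ is the coincidence limit of $G_E-1/(4\pi^2d^2)$ within
this plane, where $d$ is the geodesic distance. The limit is smooth and
rotationally invariant, so $X$ is smooth in $r$ up to $r_+$. With one
point at the centre only the static mode contributes, and
\[
G_E=\frac{T_H}{4\pi(r-r_+)},\qquad
\frac1{4\pi^2d^2}=\frac{T_H}{4\pi(r-r_+)}+\frac{h''(r_+)}{96\pi^2}+o(1).
\]
Thus $T^2_{\rm fall}(r_+)=-h''(r_+)/8\pi^2$, which is also the limit of
$T^2_{\rm FFAR}$ in Eq.~(\ref{gems}). In other words $X(r_+)=0$, and
\be\label{hor}
(T^\omega_{\rm fall})^2\big|_{r_+}=(T^\omega_{\rm FFAR})^2\big|_{r_+}
=g^2(\omega)\,\frac{r_+^2-3a^2-2Q^2}{4\pi^2(r_+^2+a^2)^2}.
\ee

To see that the zero is simple, set $M=1$, let $r_0\to r_+$, and keep only
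the outgoing rays with $1\le q\le2$ in Eq.~(\ref{lower}). Below,
$C_1,C_2,\dots$ are positive constants independent of $r_0$. These rays
fill a solid angle of at least $C_1h_0$. They have no turning point, and
along them
\[
\frac{ds}{dr}\le\frac{1}{h\sqrt{1-V/q}}\le\frac1h+C_2 .
\]
They therefore cross the shell $3\le r\le4$ with
$e^{-2\kappa s}\ge C_3h_0$. In this shell $\lambda$ exceeds a fixed small
$\lambda_1>0$. Before the cut point $\delta$ increases and $w$ decreases,
and both depend only on $(\lambda,q)$. So Eq.~(\ref{mless}) gives
$1-m\ge C_4$ in the shell, while beyond the cut point $1-m=1$. Hence
$D(\kappa)\ge C_5h_0^2$, and Eq.~(\ref{Xsum}) gives $X\ge C_6h_0$. This
proves $X'(r_+)>0$. Together with Eqs.~(\ref{main}) and (\ref{far}), it
shows that $X$ lies between two positive multiples of $h/r^6$ on the whole
exterior axis if $Q\ne0$, and of $h/r^8$ if $Q=0$.

Finally, the result can be stated for the vacuum polarization, defined by
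Hadamard subtraction along the axis. The Kerr--Newman Ricci tensor gives
$R_{\mu\nu}\dot x^\mu\dot x^\nu=Q^2/A^2$ there. As in Eq.~(\ref{had}), we
then have
\be
12\langle\phi^2\rangle^\omega
=g^2(\omega)\Big[T^2_{\rm FFAR}+\frac{Q^2}{4\pi^2A^2}+X\Big].
\ee
For $a=0$ the first two terms add up to $T_H^2(1-r_+^4/r^4)/h$. Therefore,
at every point outside a non-extremal Reissner--Nordstr\"om black hole,
the Hartle--Hawking state obeys
\be
\langle\phi^2\rangle^\omega>
\frac{g^2(\omega)\,T_H^2}{12h}\Big(1-\frac{r_+^4}{r^4}\Big)>0 .
\ee

\section{Conclusions}

We have shown that the squared GEMS free-fall temperature is a strict
lower bound for the squared reading of a detector falling along the axis
of a Kerr--Newman black hole in rainbow gravity. No smallness of the
charge or the spin is needed. The bound is attained only at the horizon,
and far away its error is given by Eq.~(\ref{far}). The fiducial
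temperature has exactly the same error, and only $g(\omega)$ of the two
rainbow functions enters. The temperature (\ref{KPres}) of Ref.~\cite{KP}
is the case $a=Q=0$, for which $X\sim\frac{216}{7}\zeta(5)x^8T_H^2$.

The comparison also gives a meaning to the negative values of
$T^2_{\rm FFAR}$ found in Ref.~\cite{BT}. If $3a^2+2Q^2>r_+^2$, then by
Eq.~(\ref{hor}) a falling detector near the horizon is excited less than
an inertial detector in empty space. By Eq.~(\ref{main}), the region where
this happens is strictly smaller than the embedding predicts.

The temperature (\ref{Tdet}) describes a short measurement and does not
imply a Planck spectrum. We have not evaluated the constants bounding $X$
at intermediate radii. For $a\ne0$ our results are confined to the axis,
since elsewhere superradiant modes contribute and the choice of state
matters.

\end{document}
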